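\documentclass[journal]{IEEEtran}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{\indent Theorem}[section]
\newtheorem{lemma}[theorem]{\indent Lemma}
\newtheorem{proposition}[theorem]{\indent Proposition}
\newtheorem{corollary}[theorem]{\indent Corollary}

\newcommand{\ff}{\mathbb{F}}
\newcommand{\hh}{\mathbb{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\vol}{vol}

\title{Correcting Polynomially Many Errors in Hyperbolic Quantum Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a polynomial-time decoder for homological quantum codes on closed negatively curved manifolds. For the four-dimensional Guth--Lubotzky codes of length $n$, it corrects every pattern of $c\,n^{1/5}/\log n$ errors, where $c>0$ is a constant. This is within a logarithmic factor of the designed distance; earlier efficient decoders for these codes were proved to correct $O(\log n)$ errors. Under random noise of a small constant rate, a variant of the decoder fails with probability $\exp(-\Omega(n^{1/5}/\log n))$.
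\end{abstract}

\section{Introduction}
\label{sec:intro}

A cell decomposition of a manifold defines a quantum low-density parity-check (LDPC) code, the best-known example being the toric code~\cite{Kitaev}. Guth and Lubotzky~\cite{GL} showed that arithmetic hyperbolic $4$-manifolds yield such codes with constant rate and polynomial minimum distance. By a result of Murillo~\cite{Murillo}, the distance can be taken to be $\Omega(n^{1/5})$, where $n$ is the length. Explicit versions of the codes appear in~\cite{BL},~\cite{LL}, and higher-dimensional relatives are studied in~\cite{HY}.

The known decoding guarantees are much weaker than the distance. Hastings~\cite{Hastings} gave a local decoder that shortens the syndrome, and Londe and Leverrier~\cite{LL} gave a more explicit one. Both are analyzed inside balls on which the manifold is isometric to hyperbolic space. Such balls have radius $O(\log n)$, and so the decoders are only proved to correct $O(\log n)$ adversarial errors. This gap is pointed out in the survey~\cite{BE}. For random errors, the failure probability obtained in~\cite{Hastings} is inverse polynomial. The possibility of faster decay is raised there, and the lack of an efficient decoder that achieves it is noted in~\cite{FGL}.

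Other families, such as quantum expander codes~\cite{LTZ} and quantum Tanner codes~\cite{LZ}, can be decoded up to a constant fraction of their distance. The recent preprint~\cite{Conf} gives decoders for general codes with confinement. They are efficient on average under linear confinement, and in the worst case under an additional local descent property. We use neither property.

In this work, we close the gap for hyperbolic codes up to a logarithmic factor. If the qudits lie on the $i$-cells and the injectivity radius is $R$, our decoder corrects $\Omega(e^{(i-1)R}/R)$ errors, while the designed distance is of order $e^{(i-1)R}$. The result holds in every dimension, over every finite field, and for variable negative curvature. The decoder solves a linear program, which places charges whose potential is large on the syndrome. It then erases all cells where the potential exceeds a fixed threshold, and solves the resulting erasure problem. We never bound the number of erased cells. Instead, Morse theory shows that they support a correction and no logical operator.

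Several ingredients have precedents. Errors are reduced to erasures in~\cite{DLB},~\cite{Viderman}. Proving success through a witness built from the error pattern is familiar from linear-programming decoding~\cite{Feldman}. The link between partial traces of a Hessian and vanishing of homology is the theory of $p$-convexity~\cite{HL},~\cite{Sha},~\cite{Wu}. Closest to our analysis, Connell, McReynolds and Wang~\cite{CMW} use averages of exponentials of the distance to prove that homology vanishes above the critical exponent of a discrete group. What we add is a truncated potential on a closed manifold, and a relative vanishing theorem that compares the potential of the syndrome with that of the unknown error.

Section~\ref{sec:codes} recalls the codes, and Section~\ref{sec:decoder} defines the decoder. In Section~\ref{sec:witness}, we study the potential and derive a criterion for success. Section~\ref{sec:adversarial} applies it to adversarial errors and Section~\ref{sec:random} to random errors. Section~\ref{sec:discussion} compares the results with earlier ones and states what remains open.

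\section{Code Construction}
\label{sec:codes}

Let $M$ be a closed connected Riemannian manifold of dimension $D$, with distance function $d$. We assume that its sectional curvature is at most $-1$ and that its injectivity radius is at least $R$, where $R\ge2$ is an integer.

Let $X$ be a regular cell decomposition of $M$, for instance a triangulation. Cells are taken to be closed, and two cells are \emph{adjacent} if they intersect. We assume that every cell has diameter at most $a$ and is adjacent to at most $\Delta$ cells, counting all dimensions and the cell itself. The parameters $D$, $a$ and $\Delta$ are regarded as constants.

Fix a finite field $\ff$. Let $C_j$ be the space of cellular $j$-chains over $\ff$, with boundary map $\partial$. For a chain $E$, we write $|E|$ for its Hamming weight and $[E]$ for the union of the cells in its support. Then $[E]$ is a subcomplex with at most $\Delta|E|$ cells, and
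\[
[\partial E]\subseteq[E]\;,\qquad |\partial E|\le\Delta|E|\;.
\]

Fix $i$ with $2\le i\le D-2$, and put $\kappa=i-1$. The \emph{homological code} has a qudit on each $i$-cell, and its two types of checks are given by the cells of dimensions $i-1$ and $i+1$. Its length $n$ is the number of $i$-cells. An error of the first type is a chain $E\in C_i$, and its syndrome is $S=\partial E$. A chain $F$ \emph{corrects} $E$ if
\[
E-F\in\partial C_{i+1}\;.
\]
Errors of the second type pose the same problem in the dual decomposition, with $D-i$ in place of $i$. (Here $M$ should be orientable unless $\ff$ has characteristic $2$.) We assume that the dual decomposition is also regular, with the same bounds $a$ and $\Delta$. It therefore suffices to treat the first type.

All homology groups are singular, with coefficients in $\ff$. For subcomplexes they agree with cellular homology, compatibly with inclusions. If $Z$ is a cellular cycle and $[Z]\subseteq\Omega\subseteq M$, the class of $Z$ in $\Omega$ means the image of its class in $[Z]$.

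The main examples are as follows. Take a closed arithmetic hyperbolic $D$-manifold of the first type, fix a triangulation, and lift it to the principal congruence covers. Then $a$ and $\Delta$ are bounded, and $n$ is proportional to the volume. By~\cite{Murillo}, there is an infinite sequence of these covers in which every closed geodesic has length at least $\frac{8}{D(D+1)}\ln\vol(M)-O(1)$. The injectivity radius is half the length of a shortest closed geodesic. So we may take
\begin{equation}
R=\frac{4}{D(D+1)}\ln n-O(1)\;.
\label{eq:murillo}
\end{equation}
For $D=4$ and $i=2$, these are the \emph{Guth--Lubotzky codes}. They have constant rate. Their distance is $\Omega(e^{R})=\Omega(n^{1/5})$, as shown in~\cite{GL} using Anderson's bound on minimal surfaces~\cite{Anderson}. We refer to this bound as the designed distance.

\section{The Decoder}
\label{sec:decoder}

Put $\rho(x,y)=\min\{d(x,y),R\}$, and mark a point $p_\sigma$ in every cell $\sigma$. The decoder uses a table of rational numbers $k(\sigma,\tau)$, indexed by pairs of cells, such that
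\begin{equation}
\tfrac12\,e^{-\kappa\rho(p_\sigma,p_\tau)}\le k(\sigma,\tau)\le 2\,e^{-\kappa\rho(p_\sigma,p_\tau)}\;.
\label{eq:table}
\end{equation}
The table depends only on the code, and its entries need only $O(R)$ bits. The Appendix shows how to compute it in polynomial time for the arithmetic examples.

A \emph{charge} is a nonnegative function $w$ on the cells. Its total and its \emph{discrete potential} are
\[
|w|=\sum_\sigma w(\sigma)\;,\qquad u_w(\tau)=\sum_\sigma w(\sigma)\,k(\sigma,\tau)\;.
\]
We say that $w$ \emph{covers} a chain $E$ if $u_w(\tau)\ge1$ for every cell $\tau\subseteq[E]$. The \emph{capacity} $\capa(E)$ is the least total of a charge that covers $E$.

Fix an integer $\Lambda\ge 2^{\kappa+1}e^{1+\kappa a}$, and set
\begin{equation}
W=\frac{e^{\kappa R}}{40\,\kappa\,\Lambda^4R}\;.
\label{eq:W}
\end{equation}
The \emph{envelope} of a charge $w$ is the subcomplex
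\[
\cK(w)=\bigcup\Big\{\tau\;:\;u_w(\tau)\ge\frac1{2\Lambda^2}\Big\}\;.
\]

The decoder is presented in Figure~\ref{fig:decoder}. It solves one linear program and one linear system, each of size polynomial in $n$. Hence it runs in deterministic polynomial time.

\begin{figure}[htb]
\hrule\medskip
\noindent\textbf{Input:} an $(i-1)$-cycle $S$.
\begin{enumerate}
\item Find an optimal solution $w$ of the linear program
\begin{align*}
\textsf{minimize}\quad & |w|\\
\textsf{subject to}\quad & u_w(\tau)\ge1\ \text{ for all }\tau\subseteq[S]\;,\\
& w\ge0\;.
\end{align*}
\item Compute the envelope $\cK(w)$.
\item By Gaussian elimination, find any $F\in C_i$ with $[F]\subseteq\cK(w)$ and $\partial F=S$. Return $F$, or declare a failure if there is none.
\end{enumerate}
\smallskip\hrule
\caption{The envelope decoder}
\label{fig:decoder}
\end{figure}

\begin{proposition}
\label{prop:cap}
For every chain $E$, the following hold.
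\begin{enumerate}
\item $\capa(\partial E)\le\capa(E)\le2\Delta|E|$.
\item If $[E]$ is contained in a union of balls with centers $p_{\sigma_j}$ and radii $r_j$, then $\capa(E)\le2\sum_je^{\kappa r_j}$.
\end{enumerate}
\end{proposition}

\begin{IEEEproof}
A charge that covers $E$ also covers $\partial E$. Since $k(\tau,\tau)\ge\frac12$, placing a charge of $2$ on each cell of $[E]$ covers $E$. For the second part, place a charge of $2e^{\kappa r_j}$ on $\sigma_j$ for each $j$, and apply~(\ref{eq:table}).
\end{IEEEproof}

\section{Potentials and a Criterion for Success}
\label{sec:witness}

In this section, we place the envelope between two superlevel sets of a smooth function. We then determine the homology of these sets in high degrees.

Let
\[
b=\kappa-\frac1R>0\;,\qquad \varepsilon=(\cosh R)^{-b}\;.
\]
Since $\cosh R\ge e^R/2$, we have $\varepsilon\le2^\kappa e^{1-\kappa R}\le\frac12\Lambda e^{-\kappa R}$. Together with~(\ref{eq:W}), this gives
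\begin{equation}
3\varepsilon W\le18\,\kappa R\,\varepsilon W\le\frac{9}{40\Lambda^3}<\frac1{4\Lambda^3}\;.
\label{eq:small}
\end{equation}

Choose a smooth function $\chi$ on the real line that vanishes on $(-\infty,2\varepsilon]$, and whose second derivative is supported in $[2\varepsilon,3\varepsilon]$, takes values in $[0,2/\varepsilon]$, and has integral $1$. Then $\chi$ is convex, $0\le\chi'\le1$, and for $z\ge0$,
\begin{equation}
z-3\varepsilon\le\chi(z)\le z\chi'(z)\le z\;.
\label{eq:chi}
\end{equation}
For $y\in M$, define
\[
\varphi_y(x)=\chi\big((\cosh d(x,y))^{-b}\big)\;.
\]
This function is supported in a compact subset of the open ball $B(y,R)$, on which $\cosh d(\cdot,y)$ is smooth. So $\varphi_y$ is smooth on $M$. The \emph{smooth potential} of a charge $w$ is
\[
U_w=\sum_\sigma w(\sigma)\,\varphi_{p_\sigma}\;.
\]
We associate with $w$ an inner and an outer open set:
\[
\cI(w)=\Big\{U_w>\frac1{2\Lambda}\Big\}\;,\qquad
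\cO(w)=\Big\{U_w>\frac1{4\Lambda^3}\Big\}\;.
\]
Both sets grow when $w$ is increased.

\begin{lemma}
\label{lem:sandwich}
If $|w|\le W$, then
\[
\cI(w)\subseteq\cK(w)\subseteq\cO(w)\;.
\]
If, in addition, $w$ covers a chain $E$, then $[E]\subseteq\cI(w)$.
\end{lemma}

\begin{IEEEproof}
We first claim that, for all $x,y\in M$,
\begin{equation}
e^{-\kappa\rho(x,y)}-3\varepsilon\le\varphi_y(x)\le2^\kappa e\cdot e^{-\kappa\rho(x,y)}\;.
\label{eq:kernel}
\end{equation}
Put $r=d(x,y)$. If $r<R$, then
\[
e^{-\kappa r}\le(\cosh r)^{-b}\le2^be^{r/R}e^{-\kappa r}\le2^\kappa e\cdot e^{-\kappa r}\;,
\]
and the claim follows from~(\ref{eq:chi}). If $r\ge R$, then $\varphi_y(x)=0$ and $e^{-\kappa R}\le\varepsilon$, so the claim holds again.

Now let $x$ lie in a cell $\tau$. Then $\rho(x,p_\sigma)$ and $\rho(p_\tau,p_\sigma)$ differ by at most $a$. By~(\ref{eq:table}), (\ref{eq:kernel}) and the choice of $\Lambda$,
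\begin{equation}
\frac{u_w(\tau)}{\Lambda}-3\varepsilon|w|\le U_w(x)\le\Lambda\,u_w(\tau)\;.
\label{eq:compare}
\end{equation}
If $x\in\cI(w)$, the upper bound gives $u_w(\tau)>1/(2\Lambda^2)$, and so $x\in\cK(w)$. By~(\ref{eq:small}), the lower bound gives $U_w(x)>1/(4\Lambda^3)$ when $u_w(\tau)\ge1/(2\Lambda^2)$. It gives $U_w(x)>1/(2\Lambda)$ when $u_w(\tau)\ge1$.
\end{IEEEproof}

For a subspace $P$ of a tangent space, we write $\tr_P\Hess U$ for the trace of the Hessian of $U$ restricted to $P$. An \emph{$i$-plane} is such a subspace of dimension $i$.

\begin{lemma}
\label{lem:trace}
If $|w|\le W$, then $\tr_P\Hess U_w<0$ for every $i$-plane $P$ at every point of $\cO(w)$.
\end{lemma}

\begin{IEEEproof}
Fix $y$, and put $r=d(\cdot,y)$ and $h=\cosh r$ on $B(y,R)$. The Hessian comparison theorem~\cite[Theorem~6.4.3]{Petersen} states that $\Hess r\ge\coth r\cdot(\langle\cdot,\cdot\rangle-dr\otimes dr)$ away from $y$. Hence, on the whole ball,
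\[
\Hess h\ge h\,\langle\cdot,\cdot\rangle\;,\qquad|\nabla h|\le h\;.
\]
For $z=h^{-b}$, we have
\[
\Hess z=b(b+1)h^{-b-2}\,dh\otimes dh-b\,h^{-b-1}\Hess h\;.
\]
Since $i=\kappa+1$, it follows that
\[
\tr_P\Hess z\le b(b+1-i)\,z=-\frac bR\,z\;.
\]
Moreover, $|\nabla z|\le bz$, and $\chi''(z)\ne0$ only if $z\le3\varepsilon$. Using~(\ref{eq:chi}), we obtain
\begin{align*}
\tr_P\Hess\varphi_y&\le\chi'(z)\,\tr_P\Hess z+\chi''(z)\,|\nabla z|^2\\
&\le-\frac bR\,\varphi_y+18\,b^2\varepsilon\;.
\end{align*}
The final bound holds trivially outside $B(y,R)$. Summing over the charges gives
\[
\tr_P\Hess U_w\le\frac bR\big(18\,bR\,\varepsilon|w|-U_w\big)\;.
\]
By~(\ref{eq:small}), the right-hand side is negative on $\cO(w)$.
\end{IEEEproof}

The next proposition is the core of the analysis. In its application, $w$ is the charge found by the decoder, and $w'$ is a larger charge that also covers the error.

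\begin{proposition}
\label{prop:morse}
Let $w\le w'$ be charges with $|w'|\le W$. Then
\[
H_j\big(\cO(w'),\cI(w)\big)=0\qquad\text{for all }j\ge i\;.
\]
\end{proposition}

\begin{IEEEproof}
Choose a regular value $\theta$ of $U_w$ and a regular value $\theta'$ of $U_{w'}$ such that
\[
\frac1{4\Lambda^3}<\theta'<\frac1{2\Lambda}<\theta\;.
\]
Put $A=\{U_w\ge\theta\}$ and $A'=\{U_{w'}\ge\theta'\}$. Then $A\subseteq\cI(w)$ and $A\subseteq A'\subseteq\cO(w')$. By Sard's theorem, $\theta$ and $\theta'$ can be taken arbitrarily close to their lower bounds. Singular chains have compact supports, so every relative cycle of $(\cO(w'),\cI(w))$ is a relative cycle of some such pair $(A',A)$. It therefore suffices to show that $H_j(A',A)=0$ for $j\ge i$.

Define smooth functions on $M$ by
\[
V=U_{w'}-U_w+\theta-\theta'>0\;,\qquad g=\frac{\theta-U_w}{V}\;.
\]
Then $A=\{g\le0\}$ and $A'=\{g\le1\}$. Differentiating the identity $U_w+gV=\theta$ gives
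\begin{equation}
dU_w+g\,dV+V\,dg=0\;.
\label{eq:dg}
\end{equation}
Thus $V\,dg=-dU_w$ where $g=0$, and $V\,dg=-dU_{w'}$ where $g=1$. So $0$ and $1$ are regular values of $g$.

Let $x$ be a critical point of $g$ with $t=g(x)\in(0,1)$, and put $w_t=(1-t)w+tw'$. Then $|w_t|\le W$, and
\[
U_{w_t}(x)=\theta-t(\theta-\theta')>\theta'\;,
\]
so that $x\in\cO(w_t)$. Differentiating~(\ref{eq:dg}) at $x$, where $dg=0$, gives
\[
V\Hess g=-\Hess U_w-t\Hess V=-\Hess U_{w_t}\;.
\]
By Lemma~\ref{lem:trace}, $\tr_P\Hess g>0$ for every $i$-plane $P$ at $x$. We conclude that
\begin{equation}
|\nabla g|+\max\Big\{0,\;\min_P\tr_P\Hess g\Big\}>0
\label{eq:open}
\end{equation}
everywhere on the compact set $g^{-1}[0,1]$.

By an arbitrarily $C^2$-small change of $g$, supported in a compact subset of $g^{-1}(0,1)$, we can make all critical points in this region nondegenerate~\cite[\S2]{MilnorH}. A sufficiently small change preserves the sets $A$ and $A'$, and also~(\ref{eq:open}). A critical point of index at least $i$ would have an $i$-plane on which the Hessian is negative definite, contrary to~(\ref{eq:open}). So all critical points in the region have index at most $i-1$. By Morse theory~\cite[\S3]{MilnorM}, $A'$ is obtained from $A$, up to homotopy, by attaching cells of dimension at most $i-1$. Hence $H_j(A',A)=0$ for $j\ge i$.
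\end{IEEEproof}

\begin{corollary}
\label{cor:criterion}
Let $w'$ be a charge with $|w'|\le W$.
\begin{enumerate}
\item Every $i$-cycle $Z$ with $[Z]\subseteq\cO(w')$ belongs to $\partial C_{i+1}$.
\item Let $S$ be an $(i-1)$-cycle that is covered by a charge $w\le w'$. If the class of $S$ in $\cO(w')$ is zero, then $S=\partial F$ for some $F\in C_i$ with $[F]\subseteq\cK(w)$.
\end{enumerate}
\end{corollary}

\begin{IEEEproof}
Since $\cI(0)$ is empty, Proposition~\ref{prop:morse} with $w=0$ gives $H_i(\cO(w'))=0$. So the class of $Z$ is zero in $\cO(w')$, and hence in $M$. This proves the first part.

For the second part, Lemma~\ref{lem:sandwich} gives $[S]\subseteq\cI(w)\subseteq\cK(w)$. Consider the exact sequence
\[
H_i\big(\cO(w'),\cI(w)\big)\to H_{i-1}\big(\cI(w)\big)\to H_{i-1}\big(\cO(w')\big)\;.
\]
Its first group vanishes, so the second map is injective. Thus the class of $S$ is zero in $\cI(w)$, and hence in $\cK(w)$. As $\cK(w)$ is a subcomplex, $S$ bounds a cellular chain in it.
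\end{IEEEproof}

\section{Correcting Adversarial Errors}
\label{sec:adversarial}

We can now prove the main theorem.

\begin{theorem}
\label{thm:main}
The decoder in Figure~\ref{fig:decoder} corrects every error $E$ with $\capa(E)\le W/2$. In particular, it corrects every error with
\[
|E|\le\frac{W}{4\Delta}=\frac{1}{160\,\kappa\,\Lambda^4\Delta}\cdot\frac{e^{(i-1)R}}{R}\;.
\]
\end{theorem}

\begin{IEEEproof}
Let $w$ be the charge computed from $S=\partial E$. Let $v$ be a charge that covers $E$ and has total $\capa(E)$. By Proposition~\ref{prop:cap}, $|w|\le|v|$, so the charge $w'=w+v$ has total at most $W$. Lemma~\ref{lem:sandwich} gives
\[
[E]\subseteq\cI(v)\subseteq\cO(w')\;,\qquad\cK(w)\subseteq\cO(w)\subseteq\cO(w')\;.
\]
The first inclusion shows that the class of $S$ in $\cO(w')$ is zero. By the second part of Corollary~\ref{cor:criterion}, the linear system in Step~3 has a solution.

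Let $F$ be any solution. Then $E-F$ is a cycle and $[E-F]\subseteq\cO(w')$. By the first part of Corollary~\ref{cor:criterion}, $F$ corrects $E$. The bound in terms of $|E|$ follows from Proposition~\ref{prop:cap}.
\end{IEEEproof}

By the second part of Proposition~\ref{prop:cap}, the theorem also applies to bursts. Any error supported in balls whose radii satisfy $\sum_je^{\kappa r_j}\le W/4$ is corrected, whatever its weight.

Applying Theorem~\ref{thm:main} to both types of errors and substituting~(\ref{eq:murillo}) gives the following.

\begin{corollary}
\label{cor:GL}
The Guth--Lubotzky codes can be decoded in deterministic polynomial time from any pattern of $c\,n^{1/5}/\log n$ errors, where $c>0$ does not depend on $n$. For the arithmetic codes in dimension $D$, the same holds with $1/5$ replaced by
\[
\frac{4\,(\min\{i,D-i\}-1)}{D(D+1)}\;.
\]
\end{corollary}

\section{Correcting Random Errors}
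\label{sec:random}

A random error $E$ is \emph{local stochastic with rate $p$} if every set $T$ of $i$-cells lies in the support of $E$ with probability at most $p^{|T|}$. The values of $E$ on its support are arbitrary. Such an error typically has linear weight, so Theorem~\ref{thm:main} does not apply directly. We combine it with a cluster argument of the kind used in~\cite{Gottesman},~\cite{KP}.

The \emph{components} of a chain are its restrictions to the connected components of its support, with respect to adjacency. Distinct components occupy disjoint subcomplexes. In particular, each component of a cycle is a cycle.

The \emph{two-pass decoder} works as follows.
\begin{enumerate}
\item Apply the decoder in Figure~\ref{fig:decoder} to each component $S_j$ of the syndrome separately. Let $J$ be the set of indices for which it returns a chain $F_j$.
\item Apply it to $S_*=\sum_{j\notin J}S_j$. If it returns a chain $F_*$, output $F_*+\sum_{j\in J}F_j$.
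\end{enumerate}
This also takes polynomial time on every input. Put
\[
N=\frac W{6\Delta^2}\;,\qquad\ell=\frac R{4a}\;.
\]

\begin{lemma}
\label{lem:twopass}
The two-pass decoder corrects every error $E$ with $|E|\le N$.
\end{lemma}

\begin{IEEEproof}
Let $w_j$ and $w_*$ be the charges computed for $S_j$ and $S_*$, and let $v$ be an optimal charge covering $E$. Put $w'=v+w_*+\sum_jw_j$. By Proposition~\ref{prop:cap},
\[
|w'|\le2\Delta|E|+4\Delta|\partial E|\le6\Delta^2|E|\le W\;.
\]
By Lemma~\ref{lem:sandwich}, the set $\cO(w')$ contains $[E]$, all the envelopes $\cK(w_j)$, and $\cK(w_*)$. So it contains the support of $E'=E-\sum_{j\in J}F_j$, and $\partial E'=S_*$. By Corollary~\ref{cor:criterion}, the second pass returns a chain $F_*$, and $E'-F_*\in\partial C_{i+1}$.
\end{IEEEproof}

\begin{lemma}
\label{lem:small}
There is a constant $R_0=R_0(D,a,\Delta)$ such that the following holds for $R\ge R_0$. If $E$ has connected support and $|E|\le\ell$, then the first pass returns a chain for every component of $\partial E$, and the sum of these chains corrects $E$.
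\end{lemma}

\begin{IEEEproof}
By~(\ref{eq:W}), we can choose $R_0$ so that, for $R\ge R_0$,
\[
2e^{\kappa R/4}+6\Delta^2\ell\le W\;.
\]
Fix a cell $\sigma$ in the support of $E$. The set $[E]$ has diameter at most $a\ell=R/4$, so it lies in the closed ball $B$ of radius $R/4$ about $p_\sigma$. This ball is contractible.

Let $v$ be the charge $2e^{\kappa R/4}$ placed on $\sigma$. By~(\ref{eq:kernel}) and~(\ref{eq:small}), we have $U_v\ge2-3\varepsilon|v|>1$ on $B$. Let $S_j$ be a component of $\partial E$, and let $w_j$ be the charge computed for it. Then $|w_j|\le2\Delta^2\ell$. So $w'=v+w_j$ has total at most $W$, and $B\subseteq\cO(w')$.

Since $i-1\ge1$, the class of $S_j$ is zero in $B$, and hence in $\cO(w')$. By Corollary~\ref{cor:criterion}, the first pass returns a chain $F_j$. Therefore $S_*=0$ and $F_*=0$. As $\ell\le N$, Lemma~\ref{lem:twopass} shows that $\sum_jF_j$ corrects $E$.
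\end{IEEEproof}

\begin{theorem}
\label{thm:random}
Suppose that $R\ge R_0$ and $R\ge\gamma\ln n$, where $\gamma>0$. Put
\[
p_0=\Delta^{-2}\min\big\{\tfrac12,\;e^{-4a/\gamma}\big\}\;.
\]
For local stochastic errors with rate $p\le p_0$, the probability that the two-pass decoder does not correct the error is at most $8\,(p/p_0)^N$.
\end{theorem}

\begin{IEEEproof}
Call a component of $E$ \emph{large} if its weight exceeds $\ell$, and \emph{small} otherwise. Let $E_L$ be the sum of the large components. Every component of $\partial E$ is a component of the boundary of exactly one component of $E$.

By Lemma~\ref{lem:small}, the first pass corrects each small component of $E$, and these contribute nothing to $S_*$. The remaining work of the decoder is exactly its run on $\partial E_L$. By Lemma~\ref{lem:twopass}, it therefore corrects $E$ whenever $|E_L|\le N$.

Let $\cT$ be the family of sets of $i$-cells all of whose connected components have more than $\ell$ cells. The support of $E_L$ belongs to $\cT$, and so
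\[
\Pr\big[\,|E_L|>N\,\big]\le\sum_{\substack{T\in\cT\\|T|>N}}p^{|T|}\le\Big(\frac p{p_0}\Big)^{N}\sum_{T\in\cT}p_0^{|T|}\;.
\]
A connected set of $m$ cells is traced by a walk of fewer than $2m$ steps around a spanning tree. Hence there are at most $n\Delta^{2m}$ such sets of $i$-cells. Put $q=\Delta^2p_0$. Then $q\le\frac12$ and $q^\ell\le e^{-R/\gamma}\le1/n$. Decomposing $T$ into its connected components, we obtain
\[
\sum_{T\in\cT}p_0^{|T|}\le\exp\Big(\sum_{m>\ell}nq^m\Big)\le\exp\big(2nq^\ell\big)\le e^2<8\;,
\]
which completes the proof.
\end{IEEEproof}

By~(\ref{eq:murillo}), all sufficiently long Guth--Lubotzky codes satisfy the hypotheses with $\gamma=1/6$.

\begin{corollary}
For the Guth--Lubotzky codes, there is a constant $p_0>0$ such that, at every fixed rate $p<p_0$, the two-pass decoder fails with probability $\exp(-\Omega(n^{1/5}/\log n))$.
\end{corollary}

\section{Discussion}
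\label{sec:discussion}

Table~\ref{tab:compare} compares the guarantees for the Guth--Lubotzky codes. By Lemma~\ref{lem:twopass} and Theorem~\ref{thm:random}, the two-pass decoder attains both of the new bounds.

\begin{table}[htb]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l||c|c|}
\hline
& Hastings~\cite{Hastings} & This paper\\
\hline\hline
Adversarial errors & $\Omega(\log n)$ & $\Omega(n^{1/5}/\log n)$\\
\hline
Failure probability & $(Cp)^{\Omega(\log n)}$ & $(Cp)^{\Omega(n^{1/5}/\log n)}$\\
\hline
Running time & almost linear & polynomial\\
\hline
Faulty syndromes & tolerated & not treated\\
\hline
\end{tabular}
\medskip
\caption{Proved guarantees at length $n$ and small noise rate $p$, where $C$ denotes a constant.}
\label{tab:compare}
\end{table}

The decoding radius has the same exponent as the designed distance, but it is smaller by a factor of order $R=\Theta(\log n)$. This factor enters in Lemma~\ref{lem:trace}. The kernel must decay slightly more slowly than $e^{-\kappa r}$ in order to absorb the error caused by its truncation, and we chose $b=\kappa-1/R$ for this purpose. We do not know whether a constant fraction of the designed distance can be corrected in polynomial time. The true distance may also exceed the designed one; the upper bound in~\cite{GL} is $O(n^{0.3})$.

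The decoders in~\cite{Hastings},~\cite{LL} are local, and the one in~\cite{Hastings} tolerates measurement errors. Ours is global and requires the exact syndrome. It remains open whether the same decoding radius can be reached in almost linear time, or with faulty syndromes.

\appendix

\emph{Computing the table~(\ref{eq:table}).}
Let $M$ be a finite cover of a fixed closed arithmetic manifold $M_0=\Gamma_0\backslash\hh^D$. The decomposition and the marked points are lifted from $M_0$, and $X$ is given together with its covering map.

In the hyperboloid model, $\Gamma_0$ is generated by finitely many matrices with algebraic entries. Move each of the finitely many marked points of $M_0$ by at most $1/(10\kappa)$ to a point with algebraic coordinates. This changes each value $e^{-\kappa\rho(p_\sigma,p_\tau)}$ by a factor of at most $e^{1/5}$. All coordinates now lie in one fixed number field, and the hyperbolic cosine of a distance is given by a bilinear form in them.

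For each cell $\sigma$, explore the lifted decomposition of $\hh^D$ by breadth-first search from a lift of $\sigma$, recording the image in $X$ of each cell. Keep only the cells whose marked points lie within distance $R+a+1$ of the initial one. Every lifted marked point within distance $R$ is reached, through the cells that meet the geodesic leading to it.

The search visits $O(e^{(D-1)R})$ cells. This is $O(n)$, because a ball of radius $R$ embeds in $M$. Each marked point is obtained by a product of $O(n)$ generators, so exact arithmetic takes polynomial time. Taking the minimum over the lifts of $\tau$, and truncating at $R$, gives $\rho(p_\sigma,p_\tau)$. Any rational number within a factor $3/2$ of the resulting value of $e^{-\kappa\rho(p_\sigma,p_\tau)}$ satisfies~(\ref{eq:table}).

\begin{thebibliography}{99}

\bibitem{Anderson} M.~T. Anderson, ``Complete minimal varieties in hyperbolic space,'' \emph{Invent. Math.}, vol.~69, 1982.

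\bibitem{BE} N.~P. Breuckmann and J.~N. Eberhardt, ``Quantum low-density parity-check codes,'' \emph{PRX Quantum}, vol.~2, 2021.

\bibitem{BL} N.~P. Breuckmann and V.~Londe, ``Single-shot decoding of linear rate LDPC quantum codes with high performance,'' \emph{IEEE Trans. Inf. Theory}, vol.~68, 2022.

\bibitem{CMW} C.~Connell, D.~B. McReynolds, and S.~Wang, ``The natural flow and the critical exponent,'' arXiv:2302.12665.

\bibitem{DLB} N.~Delfosse, V.~Londe, and M.~E. Beverland, ``Toward a union-find decoder for quantum LDPC codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~68, 2022.

\bibitem{FGL} O.~Fawzi, A.~Grospellier, and A.~Leverrier, ``Efficient decoding of random errors for quantum expander codes,'' in \emph{Proc. STOC}, 2018.

\bibitem{Feldman} J.~Feldman, T.~Malkin, R.~A. Servedio, C.~Stein, and M.~J. Wainwright, ``LP decoding corrects a constant fraction of errors,'' \emph{IEEE Trans. Inf. Theory}, vol.~53, 2007.

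\bibitem{Gottesman} D.~Gottesman, ``Fault-tolerant quantum computation with constant overhead,'' \emph{Quantum Inf. Comput.}, vol.~14, 2014.

\bibitem{GL} L.~Guth and A.~Lubotzky, ``Quantum error-correcting codes and 4-dimensional arithmetic hyperbolic manifolds,'' \emph{J. Math. Phys.}, vol.~55, 2014.

\bibitem{HL} F.~R. Harvey and H.~B. Lawson, ``$p$-convexity, $p$-plurisubharmonicity and the Levi problem,'' \emph{Indiana Univ. Math. J.}, vol.~62, 2013.

\bibitem{HY} S.~Hasegawa and H.~Yamasaki, ``Hyperbolic color codes with constant rate and polynomial distance,'' arXiv:2609.16125.

\bibitem{Hastings} M.~B. Hastings, ``Decoding in hyperbolic spaces: LDPC codes with linear rate and efficient error correction,'' arXiv:1312.2546.

\bibitem{Kitaev} A.~Yu. Kitaev, ``Fault-tolerant quantum computation by anyons,'' \emph{Ann. Phys.}, vol.~303, 2003.

\bibitem{KP} A.~A. Kovalev and L.~P. Pryadko, ``Fault tolerance of quantum low-density parity check codes with sublinear distance scaling,'' \emph{Phys. Rev. A}, vol.~87, 2013.

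\bibitem{LTZ} A.~Leverrier, J.-P. Tillich, and G.~Z\'emor, ``Quantum expander codes,'' in \emph{Proc. FOCS}, 2015.

\bibitem{LZ} A.~Leverrier and G.~Z\'emor, ``Efficient decoding up to a constant fraction of the code length for asymptotically good quantum codes,'' arXiv:2206.07571.

\bibitem{LL} V.~Londe and A.~Leverrier, ``Golden codes: quantum LDPC codes built from regular tessellations of hyperbolic 4-manifolds,'' \emph{Quantum Inf. Comput.}, vol.~19, 2019.

\bibitem{MilnorM} J.~Milnor, \emph{Morse Theory}. Princeton Univ. Press, 1963.

\bibitem{MilnorH} J.~Milnor, \emph{Lectures on the $h$-Cobordism Theorem}. Princeton Univ. Press, 1965.

\bibitem{Murillo} P.~G.~P. Murillo, ``Systole of congruence coverings of arithmetic hyperbolic manifolds,'' \emph{Groups Geom. Dyn.}, vol.~13, 2019.

\bibitem{Petersen} P.~Petersen, \emph{Riemannian Geometry}, 3rd~ed. Springer, 2016.

\bibitem{Sha} J.-P. Sha, ``$p$-convex Riemannian manifolds,'' \emph{Invent. Math.}, vol.~83, 1986.

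\bibitem{Conf} ``Universal local decoders for confined quantum LDPC codes,'' arXiv:2612.17305.

\bibitem{Viderman} M.~Viderman, ``Linear-time decoding of regular expander codes,'' \emph{ACM Trans. Comput. Theory}, vol.~5, 2013.

\bibitem{Wu} H.~Wu, ``Manifolds of partially positive curvature,'' \emph{Indiana Univ. Math. J.}, vol.~36, 1987.

\end{thebibliography}

\end{document}
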